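\documentclass{article}
\usepackage[nosumlimits]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\dd}{\mathsf d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Predicting Uncertainty in Many-Layer Stochastic Quasigeostrophic Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stochastic $N$-layer quasigeostrophic equations conserve every Casimir along every realisation. We show that their resolved flow is nevertheless nearly deterministic and dissipative when the transport noise decorrelates with depth. On a closed surface, for elliptic noise of any fixed amplitude, the mean energy of the departure from a potential vorticity diffusion model is at most a constant times the vertical correlation length of the noise, uniformly in time and in $N$. For independent layers this rate is optimal, and the forecast error is asymptotically Gaussian.
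\end{abstract}

\tableofcontents

\section{Motivation}

An ensemble forecast is useful only when its spread is understood. A stochastic parameterisation inserts randomness to represent motion which the computation cannot resolve. The nonlinear dynamics then decides how much of this randomness reaches the winds and currents that one wishes to predict. In the atmosphere and ocean the unresolved motion has a vertical structure as well as a horizontal one, and the noise calibrated at one depth need not resemble the noise at another.

Stochastic advection by Lie transport (SALT) \cite{Holm} inserts the noise into the Lagrangian paths. Gay-Balmaz and Holm \cite{GH} described its variational and Hamiltonian structure and applied it to the $N$-layer quasigeostrophic (NLQG) fluid, with separate noise fields in each layer; see also \cite{CCHPS}. They concluded that the Casimirs and the Kelvin circulation theorem survive, while conservation of energy does not. These conclusions give neither the size nor the distribution of the resulting variability. We are therefore led to ask:
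\begin{quote}
Given the noise fields of the stochastic NLQG model, which deterministic flow does it predict, how far do its realisations stray from that flow, and with what probability distribution?
\end{quote}

Two lines of work give partial answers to questions of this kind. In the first, which began with \cite{Ga}, the noise is pushed to ever smaller \emph{horizontal} scales and produces an eddy diffusivity. For the Euler equations, see \cite{FGL1,FGL2} for the limit and its rate and \cite{GL} for its fluctuations. The result of this type closest to our model is that of Carigi and Luongo \cite{CL}, for two viscous layers on the torus. These limits do not apply to a fixed family of smooth, large-scale noise fields, such as one obtains from data.

In the second line of work, one averages over replicas of the fluid. Iyer and Mattingly \cite{IM} let $N$ copies with independent translation noise share a single velocity, and obtained the Navier--Stokes equations at rate $N^{-1/2}$ on finite time intervals. A Hamiltonian version appears in \cite{Hoch}. Drivas, Holm and Leahy \cite{DHL} introduced the corresponding mean field theory, Lagrangian averaged (LA) SALT, as a modelling choice, and a quantitative replica limit for its Burgers version is given in \cite{HLY}.

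In what follows, we show that stratification performs such an average within a \emph{single realisation} of the model in \cite{GH}. The layers are not replicas: each has its own data, velocity and noise, and is coupled to its neighbours by a difference operator which becomes singular as $N\to\infty$. To any family of noise fields we attach a vertical correlation length $\eps\in[1/N,1]$, which equals $1/N$ for independent layers. We then prove the following, with constants independent of $N$.
\begin{itemize}
\item For arbitrary smooth noise and bounded potential vorticity, in a basin or on a closed surface, the Lagrangian paths approach those of LA SALT as $\eps\to0$ (Theorem \ref{thm1}).
\item For elliptic noise on a closed surface, the velocity $\bar u$ of a deterministic model with potential vorticity diffusion satisfies
\[
\sup_{t\ge0}\EE\|u(t)-\bar u(t)\|^2\le C\eps
\]
(Theorem \ref{thm2}). The noise may be anisotropic, inhomogeneous and arbitrarily weak. The same bound holds for the limiting three-dimensional equation (Corollary \ref{cor2}).
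\item Smooth observables have bias $O(\eps)$ for all time. For independent layers they obey a quantitative central limit theorem (Theorem \ref{thm3}), and no deterministic forecast can improve on the rate $1/N$ (Corollary \ref{cor1}).
\end{itemize}
To our knowledge, the many-layer limit of the stochastic NLQG model has not been treated before. A deterministic many-layer limit, for a hydrostatic system in which diffusivity is assumed, is proved in \cite{Ad}.

Several of our tools are classical. We use synchronous coupling \cite{Sz}, the Lagrangian approach to bounded vorticity \cite{MP,BFM}, an estimate in the spirit of \cite{Lo}, and the telescoping and duality arguments of numerical analysis. The new ingredients are the variance bound in Lemma \ref{lem2} and the estimates, uniform in $N$, which carry it through the nonlinear dynamics.

\section{Structure preserving stochastic flow in many layers}

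\subsection{The deterministic $N$-layer fluid}

Let $\cD$ be either a \emph{closed surface} or a \emph{basin}. The first means a smooth, compact, connected, oriented surface without boundary, isometrically embedded in some $\mathbb R^d$, such as the sphere or the flat torus. The second means a smooth, bounded, simply connected domain in $\mathbb R^2$. We write $|x-y|$ for the ambient distance and normalise the area measure to have mass one. Let $e_n$ be orthonormal eigenfunctions of $-\Delta$, with eigenvalues $0<\mu_1\le\mu_2\le\dots$. Dirichlet conditions are imposed in a basin, and the constant eigenfunction is omitted on a closed surface.

We divide a fluid of unit depth into $N$ equal layers. For $y\in\mathbb R^N$, set
\begin{equation}\label{vert}
(Dy)_i=N(y_{i+1}-y_i),\qquad
(\Lambda y)_i=-N\big(a_i(Dy)_i-a_{i-1}(Dy)_{i-1}\big),\qquad a_0=a_N=0,
\end{equation}
where $a_1,\dots,a_{N-1}>0$ describe the stratification. When they all equal $a$, we have $-\Lambda=aN^2T$, with $T$ the tridiagonal matrix of \cite{GH}. The total potential vorticity (PV) $\omega=(\omega_1,\dots,\omega_N)$, the stream function $\psi$ and the velocity $u$ are related by
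\begin{equation}\label{inv}
\omega=\Delta\psi-\Lambda\psi+f,\qquad u=\nabla^\perp\psi=\cB(\omega-f),\qquad
\cB:=-\nabla^\perp G,\qquad G:=(-\Delta+\Lambda)^{-1}.
\end{equation}
Here $f$ contains the planetary vorticity and the topography, and $\nabla$ is always horizontal. On a closed surface the horizontal means of the layers do not affect $u$, and $G$ is understood to discard them.

We denote the $L^2(\cD)$ pairing by $(\cdot,\cdot)$. For layered fields we put $\langle g,h\rangle=\frac1N\sum_i(g_i,h_i)$ and
\[
\|g\|^2=\langle g,g\rangle,\qquad \|g\|_{-1}^2=\langle g,(-\Delta)^{-1}g\rangle,\qquad \|g\|_E^2=\langle g,Gg\rangle .
\]
Supremum norms include the maximum over layers. The Hamiltonian is the total energy $\frac12\|\omega-f\|_E^2$. Since $\Lambda\ge0$,
\begin{equation}\label{norms}
\|\cB g\|\le\|g\|_E\le\|g\|_{-1}.
\end{equation}

\paragraph{Standing assumptions.} The initial PV $\omega^0$ is deterministic. The noise fields $\xi_i^k$, $k=1,\dots,K$, in layer $i$ are smooth, divergence free, tangent to any boundary, and not all zero. They include the fields $\nabla^\perp\zeta_i^k$ of \cite{GH}. For some $M\ge1$ and all $i$, we assume
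\begin{equation}\tag{H}
\|\omega^0\|_\infty\le M,\qquad \|f\|_{W^{1,\infty}}\le M,\qquad \sum_k\|\xi_i^k\|_{C^4}^2\le M,\qquad M^{-1}\le a_i\le M\quad(0<i<N).
\end{equation}
Constants $C,c>0$ depend only on $\cD$, $M$ and, once it is introduced, the ellipticity constant $\kappa$. In particular, they do not depend on $N$ or $K$. We fix $R=e(1+\operatorname{diam}(\cD)^2)$.

\begin{lemma}[Inversion, uniformly in $N$]\label{lem1}
For bounded $g$,
\begin{equation}\label{loglip}
\|Gg\|_{W^{1,\infty}}+\|DGg\|_\infty\le C\|g\|_\infty,\qquad
|\cB g(x)-\cB g(y)|\le C\|g\|_\infty|x-y|\log\frac R{|x-y|^2}.
\end{equation}
On a closed surface,
\begin{equation}\label{lip}
\|\cB g\|_{W^{1,\infty}}+\|D\cB g\|_\infty\le C\|\nabla g\|_\infty .
\end{equation}
Finally, for all $\mu\ge\mu_1$ and all $j$,
\begin{equation}\label{diag}
\big((\mu+\Lambda)^{-1}\big)_{jj}\le C/N .
\end{equation}
\end{lemma}

\begin{proof}
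We have $G=\int_0^\infty e^{-t\Lambda}e^{t\Delta}dt$. The matrix $-\Lambda$ annihilates constants and has nonnegative off-diagonal entries. Hence $e^{-t\Lambda}$ is a stochastic matrix and contracts the maximum norm. We use the classical heat estimates \cite{LSU,Lu}
\[
\|e^{t\Delta}g\|_{W^{n,\infty}}\le Ct^{-(n-m)/2}e^{-ct}\|g\|_{W^{m,\infty}},\qquad 0\le m\le n\le2,
\]
for $g$ of zero mean on a closed surface, and with $m=0$ in a basin. Integration in $t$ gives the first terms in \eqref{loglip} and \eqref{lip}. For the modulus of continuity, take $m=0$ and use $n=1$ when $t<|x-y|^2$ and $n=2$ otherwise.

For the vertical differences, write $|y|_N^2=\frac1N\sum y_i^2$. Let $z=e^{-t\Lambda}y$ and $F_i=a_i(Dz)_i$, so that $F_0=0$ and $N(F_i-F_{i-1})=-(\Lambda z)_i$. The spectral theorem gives $|F|_N\le Ct^{-1/2}|y|_N$ and $|\Lambda z|_N\le t^{-1}|y|_N$. Summing the increments of $F_i^2$ yields $F_j^2\le2|F|_N|\Lambda z|_N$. Therefore
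\[
\max_j|(De^{-t\Lambda}y)_j|\le Ct^{-3/4}|y|_N .
\]
Since $t^{-3/4}e^{-ct}$ is integrable, the heat estimates with $m=n=0$ and $m=n=1$ give the two bounds involving $D$.

Summing increments also shows that $y_j^2\le|y|_N^2+2|y|_N|Dy|_N\le\frac CN\,y\cdot(\mu+\Lambda)y$. If $y$ is the $j$th column of $(\mu+\Lambda)^{-1}$, the right side is $Cy_j/N$. This proves \eqref{diag}.
\end{proof}

\subsection{Stochastic transport and its Lagrangian average}

Let $W=(W_1,\dots,W_K)$ be a standard Brownian motion with filtration $\mathcal F_t$. A drift $u$ defines Lagrangian paths and a transported PV in each layer by
\begin{equation}\label{paths}
\dd X_i=u_i(t,X_i)\,dt+\sum_k\xi_i^k(X_i)\circ dW_k,\qquad X_i(0)=\mathrm{Id},\qquad \omega_i(t)=\omega_i^0\circ X_i(t)^{-1}.
\end{equation}
The \emph{stochastic NLQG model} of \cite{GH} is \eqref{paths} with $u=\cB(\omega-f)$. Its Eulerian form is
\begin{equation}\label{salt}
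\dd\omega_i+u_i\cdot\nabla\omega_i\,dt+\sum_k\xi_i^k\cdot\nabla\omega_i\circ dW_k=0 .
\end{equation}
More precisely, It\^o's formula for $\varphi(X_i)$, with $\varphi$ a test function, gives
\begin{equation}\label{weak}
\dd(\omega_i,\varphi)=(\omega_i,u_i\cdot\nabla\varphi+\cA_i\varphi)\,dt+\sum_k(\omega_i,\xi_i^k\cdot\nabla\varphi)\,dW_k,
\qquad \cA_i=\dv(A_i\nabla\,\cdot\,),\quad A_i=\tfrac12\sum_k\xi_i^k\otimes\xi_i^k .
\end{equation}

Following \cite{DHL}, the \emph{LA SALT model} $(\widetilde X,\widetilde\omega)$ is \eqref{paths} with the deterministic drift $\bar u=\cB(\bar\omega-f)$, where $\bar\omega=\EE\widetilde\omega$. We always drive the two models with the same $W$. Taking expectations in \eqref{weak} shows that $\bar\omega$ is a weak solution of
\begin{equation}\label{mean}
\partial_t\bar\omega_i+\bar u_i\cdot\nabla\bar\omega_i=\dv(A_i\nabla\bar\omega_i),\qquad \bar u=\cB(\bar\omega-f).
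\end{equation}
This is the NLQG model with down-gradient PV diffusion, a closure familiar in oceanography \cite{RY}.

Call a drift \emph{admissible} if it is progressively measurable, divergence free and tangent to any boundary, and obeys the supremum and log-Lipschitz bounds that \eqref{loglip} gives for $\cB g$ when $\|g\|_\infty\le2M$. Set $m(r)=r\log(R/r)$. On $[0,R/e]$ this function is concave and increasing, and $m(r)\ge r$.

\begin{proposition}[Existence and stability]\label{prop1}
Every admissible drift generates a unique flow \eqref{paths} of area preserving homeomorphisms. For two such drifts $u,u'$, the distance $\delta(t)=\EE\|X(t)-X'(t)\|^2$ and the transported PV fields satisfy
\begin{equation}\label{stab}
\delta(t)\le C\int_0^t\big(m(\delta)+\EE\|u-u'\|^2\big)ds,\qquad \|\omega-\omega'\|_{-1}\le C\|X-X'\| .
\end{equation}
If $u'$ is deterministic, $m(\delta)$ may be replaced by $(1+\|\nabla u'\|_\infty)\delta$. The stochastic NLQG and LA SALT models each have a unique global solution with admissible drift.
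\end{proposition}

\begin{proof}
The noise alone generates a smooth flow of area preserving diffeomorphisms \cite{Ku}. The pullback of $u_i$ by this flow is pathwise log-Lipschitz, divergence free and tangent to the boundary. It therefore generates a unique flow of area preserving homeomorphisms. By the It\^o--Wentzell formula, solving \eqref{paths} is equivalent to composing these two flows.

Apply It\^o's formula to $|X_i-X_i'|^2$ in the ambient space. By (H), the noise and its It\^o correction contribute at most $C|X_i-X_i'|^2$ to the drift. Split
\[
u_i(X_i)-u_i'(X_i')=(u_i-u_i')(X_i)+\big(u_i'(X_i)-u_i'(X_i')\big).
\]
Area preservation controls the first term by $\|u-u'\|$. The second contributes at most $Cm(|X_i-X_i'|^2)$, or $C\|\nabla u'\|_\infty|X_i-X_i'|^2$ in the Lipschitz case. Averaging and using Jensen's inequality gives the first estimate.

For $\varphi\in H^1$, vanishing on any boundary, there is a function $b$ with $\|b\|_{L^2}\le C\|\nabla\varphi\|_{L^2}$ and $|\varphi(x)-\varphi(y)|\le|x-y|(b(x)+b(y))$ for $x,y$ outside a null set \cite{Ha}. Consequently,
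\[
|(\omega_i-\omega_i',\varphi)|=\big|\big(\omega_i^0,\varphi(X_i)-\varphi(X_i')\big)\big|\le CM\|X_i-X_i'\|_{L^2}\|\nabla\varphi\|_{L^2},
\]
which is the second estimate.

Now iterate $u^{n+1}=\cB(\omega^n-f)$ from $u^0=0$, where $\omega^n$ is transported with drift $u^n$. All iterates are admissible by Lemma \ref{lem1}. By \eqref{norms}, \eqref{stab} and Fatou's lemma, $\delta_*=\limsup_{n,p\to\infty}\EE\|X^n-X^p\|^2$ satisfies $\delta_*(t)\le C\int_0^tm(\delta_*)ds$. Osgood's lemma gives $\delta_*=0$. The drifts thus converge in mean square to an admissible drift, which is a fixed point by \eqref{stab}. The same inequality gives uniqueness. For LA SALT, replace $\omega^n$ by $\EE\omega^n$.
\end{proof}

\paragraph{Constants of motion.} Since $X_i$ preserves area, every Casimir $\int_\cD\Psi(\omega_i)\,dx$ is conserved almost surely, as found formally in \cite{GH}. In particular, the layer means are constant and $\|\omega(t)\|_\infty\le M$. The same holds for $\widetilde\omega$.

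\subsection{The vertical correlation length of the noise}

Let $E_i\subset\mathbb R^K$ be the subspace of vectors $\big((F,\xi_i^k)\big)_{k=1}^K$, as $F$ ranges over square integrable vector fields. Let $\Pi_i$ be the orthogonal projection onto $E_i$. If $y\perp E_i$, then $\sum_ky_k\xi_i^k=0$, so the noise in layer $i$ depends only on $\Pi_iW$. We define the \emph{vertical correlation length} to be the operator norm
\begin{equation}\label{eps}
\eps:=\Big\|\frac1N\sum_{i=1}^N\Pi_i\Big\|\in[1/N,1].
\end{equation}
The following cases explain the name.
\begin{itemize}
\item If the $E_i$ are mutually orthogonal, the layer noises are independent and $\eps=1/N$.
\item If each $W_k$ acts on at most $r$ layers, then $\eps\le r/N$.
\item Suppose each mode is driven by its own family of $N$ standard Brownian motions, one per layer, with correlation matrix $Q=\Sigma\Sigma^{\mathsf T}$. Then $\sum_i\Pi_i\le I\otimes\Sigma^{\mathsf T}\Sigma$, so $\eps\le\|Q\|/N$. For $Q_{ij}=e^{-|i-j|/(Nh)}$, which has correlation depth $h$, this gives $\eps\le2h+1/N$.
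\end{itemize}

For $h_i\in E_i$ and $y=\sum_ih_i$, we have $|y|^2=\sum_ih_i\cdot\Pi_iy$ and $\sum_i|\Pi_iy|^2\le N\eps|y|^2$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{bessel}
\Big|\sum_ih_i\Big|^2\le N\eps\sum_i|h_i|^2 .
\end{equation}

\begin{lemma}[PV inversion averages the noise]\label{lem2}
Let each $Z_j$ be a centred, square integrable random element of $L^2(\cD)$ which is measurable with respect to the path of $\Pi_jW$ on $[0,t]$. Then
\[
\EE\|Z\|_E^2\le C\eps\,\EE\|Z\|^2 .
\]
\end{lemma}

\begin{proof}
Fix $n$, and put $z_j=(Z_j,e_n)$ and $B=(\mu_n+\Lambda)^{-1/2}$. The martingale representation theorem for the Brownian motion $\Pi_jW$ gives $z_j=\int_0^th_j\cdot dW$ with $h_j\in E_j$. By the It\^o isometry, \eqref{bessel} and \eqref{diag}, the contribution of $e_n$ to $\EE\|Z\|_E^2$ is
\[
\frac1N\sum_i\EE\Big(\sum_jB_{ij}z_j\Big)^2\le\eps\sum_{i,j}B_{ij}^2\,\EE z_j^2
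=\eps\sum_j\big((\mu_n+\Lambda)^{-1}\big)_{jj}\EE z_j^2\le\frac{C\eps}N\sum_j\EE z_j^2 .
\]
Sum over $n$.
\end{proof}

\section{Self-averaging of the resolved flow}

\subsection{The Lagrangian paths approach LA SALT}

Lemma \ref{lem2} does not apply to $\omega$, because the random velocity couples all the layers. It does apply to $\widetilde\omega-\bar\omega$, and Proposition \ref{prop1} transfers the conclusion.

\begin{theorem}\label{thm1}
Assume {\rm(H)}, in a basin or on a closed surface, and set
\[
\mathcal E(t)=\EE\|X-\widetilde X\|^2+\EE\|\omega-\widetilde\omega\|_{-1}^2+\EE\|\omega-\bar\omega\|_E^2 .
\]
Then, for all $t\ge0$,
\begin{equation}\label{finite}
\mathcal E(t)\le C\eps^{\exp(-Ct)}\qquad\text{and}\qquad
\mathcal E(t)\le C\eps\exp\Big(C\int_0^t\big(1+\|\nabla\bar u\|_\infty\big)ds\Big).
\end{equation}
\end{theorem}

\begin{proof}
Since $\bar u$ is deterministic, $\widetilde\omega_j$ is a function of $\Pi_jW$. Lemma \ref{lem2} gives $\EE\|\widetilde\omega-\bar\omega\|_E^2\le C\eps$. With $\delta=\EE\|X-\widetilde X\|^2$, equations \eqref{norms} and \eqref{stab} imply
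\[
\EE\|u-\bar u\|^2\le\EE\|\omega-\bar\omega\|_E^2\le2\EE\|\omega-\widetilde\omega\|_{-1}^2+2\EE\|\widetilde\omega-\bar\omega\|_E^2\le C(\delta+\eps).
\]
Thus $y=\delta+\eps\le R/e$ satisfies $\mathcal E\le Cy$ and $y(t)\le\eps+C\int_0^tm(y)ds$. Osgood's lemma gives $y(t)\le R(\eps/R)^{\exp(-Ct)}$, which proves the first bound. The Lipschitz form of \eqref{stab} and Gronwall's lemma prove the second.
\end{proof}

\paragraph{Remark.} Theorem \ref{thm1} allows degenerate noise, the $\beta$-effect and arbitrary dependence of the data on depth. When the layer noises are independent, so are the fields $\widetilde\omega_i$, and the theorem expresses propagation of chaos among the layers.

\subsection{Prediction for all time}

The bounds \eqref{finite} deteriorate with time, as one expects for Lagrangian paths. We shall see that the velocity error does not, provided that
\begin{equation}\tag{E}
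\cD\text{ is a closed surface, and }A_i\ge\kappa\,\mathrm{Id}\text{ for all }i\text{ and some }\kappa>0 .
\end{equation}
No lower bound is imposed on the positive number $\kappa$. We put $\gamma=\kappa\mu_1/2$. Under (H) and (E), the classical parabolic estimates \cite{LSU,Lu} give, for $0<t\le1$, $p\in\{2,\infty\}$ and $0\le m\le n\le2$,
\begin{equation}\label{semigroup}
\|e^{t\cA_i}g\|_{W^{n,p}}\le Ct^{-(n-m)/2}\|g\|_{W^{m,p}},\qquad \|e^{t\cA_i}g\|_\infty\le Ct^{-1/2}\|g\|_{L^2}.
\end{equation}

\begin{lemma}\label{lem3}
Assume {\rm(H)} and {\rm(E)}. Let $w$ be a deterministic admissible drift, and let $P=P_{s,s+\tau}$ be the propagator of $\partial_tg+w_i\cdot\nabla g=\cA_ig$. For $g$ of zero mean and $p\in\{2,\infty\}$, both $P$ and $P^*$ satisfy
\begin{gather*}
\|Pg\|_{L^p}\le Ce^{-\gamma\tau}\|g\|_{L^p},\qquad \|Pg\|_{H^{-1}}\le Ce^{-\gamma\tau}\|g\|_{H^{-1}},\\
\|\nabla Pg\|_{L^p}\le Ce^{-\gamma\tau}\min\big\{\tau^{-1/2}\|g\|_{L^p},\|\nabla g\|_{L^p}\big\}.
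\end{gather*}
\end{lemma}

\begin{proof}
The adjoint is a propagator of the same type, with time and drift reversed. The maximum principle gives $\|Pg\|_\infty\le\|g\|_\infty$, and the energy identity gives $\|Pg\|_{L^2}\le e^{-2\gamma\tau}\|g\|_{L^2}$. For $\tau\le1$, insert \eqref{semigroup} into
\[
P_{s,t}g=e^{(t-s)\cA_i}g-\int_s^te^{(t-r)\cA_i}\big(w_i\cdot\nabla P_{s,r}g\big)dr .
\]
Gronwall's lemma with kernel $(t-r)^{-1/2}$ gives the gradient bounds. The same formula then gives $\|Pg\|_\infty\le C\tau^{-1/2}\|g\|_{L^2}$. For $\tau>1$, use the $L^2$ decay for a time $\tau-1$, followed by these smoothing bounds on two intervals of length $1/2$. The $H^{-1}$ estimate is dual to the $L^2$ gradient estimate for the adjoint.
\end{proof}

By duality with $P^*$, bounded weak solutions of these linear equations are unique and are given by Duhamel's formula. Lemma \ref{lem3} therefore applies to $\bar\omega$. Writing $[\,\cdot\,]$ for the layer means, and using \eqref{lip}, we obtain
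\begin{equation}\label{decay}
\|\bar\omega(t)-[\omega^0]\|_\infty\le Ce^{-\gamma t},\qquad \|\nabla\bar\omega(t)\|_\infty+\|\nabla\bar u(t)\|_\infty\le C(1+t^{-1/2}).
\end{equation}
Theorem \ref{thm1} now yields, for all initial data bounded by $M$,
\begin{equation}\label{sharp}
\mathcal E(t)\le C\eps e^{Ct}.
\end{equation}
Our main result removes the exponential factor from the energy of the error.

\begin{theorem}\label{thm2}
Under {\rm(H)} and {\rm(E)}, the solutions of \eqref{salt} and \eqref{mean} satisfy
\begin{equation}\label{main}
\sup_{t\ge0}\EE\|u(t)-\bar u(t)\|^2\le\sup_{t\ge0}\EE\|\omega(t)-\bar\omega(t)\|_E^2\le C\eps .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Stability of the mean equation.} Let $\rho,\rho'$ be weak solutions of \eqref{mean}, bounded by $M$, whose initial data $g,g'$ have the same layer means. Let $P$ act in each layer as the propagator with drift $w=\cB(\rho'-f)$. The difference $d=\rho-\rho'$ solves
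\[
\partial_td+w\cdot\nabla d-\cA d=-\dv\big((\rho-[g])\,\cB d\big).
\]
By Lemma \ref{lem3}, $\|\rho(t)-[g]\|_\infty\le Ce^{-\gamma t}$. Since $\|\dv F\|_{-1}\le\|F\|$, Duhamel's formula and \eqref{norms} give
\begin{equation}\label{volterra}
\|d(t)\|_E\le\|P_{0,t}(g-g')\|_E+C\int_0^te^{-\gamma(t-r)}e^{-\gamma r}\|d(r)\|_E\,dr .
\end{equation}
Taking $g=g'$ proves uniqueness for \eqref{mean}. Its solutions thus define a semigroup $S_t$ on data bounded by $M$.

\emph{The error made in one step.} Fix $s\ge0$ and $0\le h\le1$, and condition on $\mathcal F_s$. By uniqueness and the independence of Brownian increments, $\omega(s+\cdot)$ is then the solution with datum $\omega(s)$, which is again bounded by $M$. Let $\widehat\omega$ be the LA SALT solution started from this datum with the same noise. Take $g=\omega(s+h)$ and $g'=S_h\omega(s)$ in \eqref{volterra}, and decompose
\[
g-g'=\big(\omega(s+h)-\widehat\omega(h)\big)+\big(\widehat\omega(h)-g'\big).
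\]
Both terms have zero layer means. The propagator $P$ is determined by $g'$, so it is deterministic under the conditioning. Lemma \ref{lem3} and \eqref{sharp} give
\[
\EE\big\|P_{0,t}\big(\omega(s+h)-\widehat\omega(h)\big)\big\|_{-1}^2\le C\eps e^{-2\gamma t}.
\]
The field $Z=P_{0,t}(\widehat\omega(h)-g')$ is conditionally centred, and its $j$th layer depends only on the increments of $\Pi_jW$. Moreover, $\|Z\|\le Ce^{-\gamma t}$. Lemma \ref{lem2} gives $\EE\|Z\|_E^2\le C\eps e^{-2\gamma t}$.

By Minkowski's inequality in \eqref{volterra}, the function $y(t)=e^{\gamma t}(\EE\|d(t)\|_E^2)^{1/2}$ satisfies
\[
y(t)\le C\sqrt\eps+C\int_0^te^{-\gamma r}y(r)\,dr .
\]
Since $e^{-\gamma r}$ is integrable, $y\le C\sqrt\eps$. Removing the conditioning, we have proved
\begin{equation}\label{step}
\big(\EE\|S_t\omega(s+h)-S_{t+h}\omega(s)\|_E^2\big)^{1/2}\le C\sqrt\eps\,e^{-\gamma t}.
\end{equation}

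\emph{Summing the steps.} With $t_n=\min(n,t)$,
\[
\omega(t)-\bar\omega(t)=\sum_{0\le n<t}\big(S_{t-t_{n+1}}\omega(t_{n+1})-S_{t-t_n}\omega(t_n)\big).
\]
By \eqref{step}, the root mean square energy norm of this sum is at most $C\sqrt\eps\sum_{n<t}e^{-\gamma(t-t_{n+1})}\le C\sqrt\eps$.
\end{proof}

\paragraph{Where the energy goes.} Equations \eqref{decay} and \eqref{main} give
\[
\EE\|u(t)+\cB f\|^2\le C(e^{-2\gamma t}+\eps).
\]
Thus the inviscid stochastic fluid relaxes, up to mean square error $O(\eps)$, to the steady velocity $-\cB f$ of a flow with homogenised PV.

\paragraph{Where the enstrophy goes.} The PV itself remains uncertain. Since $\|\omega(t)\|=\|\omega^0\|$ and $\EE\widetilde\omega=\bar\omega$,
\[
\EE\|\omega-\bar\omega\|^2=\|\omega^0\|^2-\|\bar\omega\|^2-2\EE\langle\omega-\widetilde\omega,\bar\omega\rangle .
\]
For fixed $t>0$, the last term is $O(\sqrt\eps)$ by \eqref{decay} and \eqref{sharp}. The enstrophy dissipated by \eqref{mean} therefore reappears as the mean square error of the PV forecast. This reconciles \eqref{main} with the conservation of the Casimirs.

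\subsection{The probability distribution of the forecast error}

To identify the error at leading order, we add the regularity assumption
\begin{equation}\tag{R}
\|\nabla\omega^0\|_\infty\le M,\qquad \|DA\|_{W^{1,\infty}}\le M .
\end{equation}
The second condition asks that the diffusivity vary regularly with depth. It places no restriction on the correlations between layers. We consider observables $\langle\omega(T),\Phi\rangle$ with
\begin{equation}\label{obs}
\|\Phi\|_{W^{2,\infty}}\le1,\qquad\|D\Phi\|_{W^{1,\infty}}\le1 .
\end{equation}
Up to normalisation, these include the velocity measurements $\langle u,F\rangle=\langle\omega-f,G\operatorname{curl}F\rangle$ with $F$ bounded in $W^{2,\infty}$, by Lemma \ref{lem1}.

Write $J(g,h)=\nabla^\perp g\cdot\nabla h$. Let $\varphi$ solve the adjoint of the linearisation of \eqref{mean},
\begin{equation}\label{adjoint}
\partial_s\varphi+\cA\varphi+\bar u\cdot\nabla\varphi+GJ(\bar\omega,\varphi)=0,\qquad\varphi(T)=\Phi,
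\end{equation}
and define
\begin{equation}\label{variance}
Y_i=\sum_k\int_0^T(\widetilde\omega_i,\xi_i^k\cdot\nabla\varphi_i)\,dW_k,\qquad
\sigma^2=\frac1N\sum_{i,k}\int_0^T\EE(\widetilde\omega_i,\xi_i^k\cdot\nabla\varphi_i)^2ds .
\end{equation}

\begin{theorem}\label{thm3}
Assume {\rm(H)}, {\rm(E)}, {\rm(R)} and \eqref{obs}, and put $\theta=\omega-\bar\omega$. Then
\begin{equation}\label{bias}
|\EE\langle\theta(T),\Phi\rangle|\le C\eps,\qquad
\EE\Big|\langle\theta(T),\Phi\rangle-\frac1N\sum_iY_i\Big|\le C_T\,\eps,
\end{equation}
where $C$ is independent of $T$. If the layer noises are independent, then
\begin{equation}\label{clt}
\mathcal W_1\Big(\operatorname{Law}\big(\sqrt N\langle\theta(T),\Phi\rangle\big),\,\mathcal N(0,\sigma^2)\Big)\le\frac{C_T}{\sqrt N},
\end{equation}
where $\mathcal W_1$ is the Wasserstein distance of order one.
\end{theorem}

\begin{proof}
\emph{Bounds on the adjoint.} Lemma \ref{lem3} and (R) give $\|\nabla\bar\omega(s)\|_\infty\le Ce^{-\gamma s}$. Hence, by Lemma \ref{lem1},
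\begin{equation}\label{coeff}
\|\bar u\|_{W^{1,\infty}}+\|D\bar u\|_\infty\le C,\qquad
\|GJ(\bar\omega,\varphi)\|_{W^{1,\infty}}+\|DGJ(\bar\omega,\varphi)\|_\infty\le Ce^{-\gamma s}\|\nabla\varphi\|_\infty .
\end{equation}
The last two terms of \eqref{adjoint} thus map $W^{2,\infty}$ boundedly to $W^{1,\infty}$. Duhamel iteration with \eqref{semigroup} constructs the solution in $W^{2,\infty}$. Duhamel's formula with $P^*$, for the drift $\bar u$, then gives
\[
\|\nabla\varphi(s)\|_\infty\le Ce^{-\gamma(T-s)}+C\int_s^Te^{-\gamma(r-s)}e^{-\gamma r}\|\nabla\varphi(r)\|_\infty dr .
\]
As in the previous proof, it follows that $\|\nabla\varphi(s)\|_\infty\le Ce^{-\gamma(T-s)}$.

Equation \eqref{adjoint} is unchanged when constants are added to the layers. Applying \eqref{semigroup} and Gronwall's lemma on intervals of length at most one, we find $\|\nabla^2\varphi(s)\|_\infty\le C$ for $T-s\le1$, and $\|\nabla^2\varphi(s)\|_\infty\le C\|\nabla\varphi(s+1)\|_\infty$ otherwise.

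The vertical difference $\chi=D\varphi$ satisfies
\[
(\partial_s+\cA_i+\bar u_i\cdot\nabla)\chi_i=-\dv\big((DA)_i\nabla\varphi_{i+1}\big)-(D\bar u)_i\cdot\nabla\varphi_{i+1}-\big(DGJ(\bar\omega,\varphi)\big)_i .
\]
The right side is bounded by $Ce^{-\gamma(T-s)}$. Lemma \ref{lem3} gives $\|\nabla\chi(s)\|_\infty\le C(1+\sqrt{T-s})e^{-\gamma(T-s)}$. Altogether,
\begin{equation}\label{phibound}
\|\nabla\varphi(s)\|_{W^{1,\infty}}+\|\nabla D\varphi(s)\|_\infty\le Ce^{-\gamma(T-s)/2}.
\end{equation}

\emph{An exact formula for the error.} Since $\partial_s\varphi$ and $\nabla^2\varphi$ are bounded, mollification allows us to use $\varphi$ in \eqref{weak} and \eqref{mean}. Let $v=u-\bar u=\cB\theta$. Integration by parts gives $\langle\bar\omega,v\cdot\nabla\varphi\rangle=\langle\theta,GJ(\bar\omega,\varphi)\rangle$. The drift terms linear in $\theta$ therefore cancel by \eqref{adjoint}, leaving
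\begin{equation}\label{exact}
\langle\theta(T),\Phi\rangle=\int_0^T\langle\theta,v\cdot\nabla\varphi\rangle ds+\sum_k\int_0^T\langle\omega,\xi^k\cdot\nabla\varphi\rangle dW_k .
\end{equation}

\emph{The eddy flux.} Although $\theta$ is not small in $L^2$, the first integrand is controlled by its energy. Put $\eta=-G\theta$. Then $\theta=\Delta\eta-\Lambda\eta$, $v\cdot\nabla\varphi=J(\eta,\varphi)$, and $\|\theta\|_E^2=\|\nabla\eta\|^2+\langle\eta,\Lambda\eta\rangle$. Since $\nabla^\perp\varphi_i$ is divergence free,
\[
\big(\Delta\eta_i,J(\eta_i,\varphi_i)\big)=\int_\cD\nabla\eta_i\cdot\big(\nabla_{\nabla\eta_i}\nabla^\perp\varphi_i\big)\,dx .
\]
In the vertical, we have $(DJ(\eta,\varphi))_i=J((D\eta)_i,\varphi_{i+1})+J(\eta_i,(D\varphi)_i)$. Summation by parts and the identity $(g,J(g,h))=0$ yield
\[
\langle\Lambda\eta,J(\eta,\varphi)\rangle=\frac1N\sum_{i<N}a_i\big((D\eta)_i,J(\eta_i,(D\varphi)_i)\big).
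\]
Consequently,
\[
|\langle\theta,v\cdot\nabla\varphi\rangle|\le C\big(\|\nabla^2\varphi\|_\infty+\|\nabla D\varphi\|_\infty\big)\|\theta\|_E^2 .
\]
By Theorem \ref{thm2} and \eqref{phibound}, the first integral in \eqref{exact} has expected absolute value at most $C\eps$, uniformly in $T$. The second is centred. This proves the first bound in \eqref{bias}.

\emph{The martingale.} The vectors $h_i=\big((\omega_i-\widetilde\omega_i,\xi_i^k\cdot\nabla\varphi_i)\big)_k$ lie in $E_i$. By (H) and \eqref{phibound}, $|h_i|\le C\|\omega_i-\widetilde\omega_i\|_{H^{-1}}$. Equations \eqref{bessel} and \eqref{sharp} give
\[
\EE\Big|\frac1N\sum_i\int_0^Th_i\cdot dW\Big|^2\le C\eps\int_0^T\EE\|\omega-\widetilde\omega\|_{-1}^2ds\le C_T\,\eps^2 .
\]
Thus we may replace $\omega$ by $\widetilde\omega$ in the stochastic integral, which proves the second bound in \eqref{bias}.

\emph{The Gaussian limit.} Each $Y_i$ is a function of $\Pi_iW$, so for independent layers the $Y_i$ are independent and centred. Their quadratic variations are bounded by $C$. The Burkholder--Davis--Gundy inequality therefore gives $\EE|Y_i|^3\le C\,\EE Y_i^2$.

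We use the following result \cite[Chapter 4]{CGS}: a sum of independent centred variables $V_i$ with total variance $\sigma^2>0$ is within $\mathcal W_1$ distance $C\sigma^{-2}\sum_i\EE|V_i|^3$ of $\mathcal N(0,\sigma^2)$. For $V_i=Y_i/\sqrt N$ this distance is at most $C/\sqrt N$. If $\sigma=0$, every $Y_i$ vanishes. In either case, \eqref{bias} with $\eps=1/N$ gives \eqref{clt}.
\end{proof}

\paragraph{Remark.} The variance in \eqref{variance} involves only $\varphi$ and the correlations $\Gamma_i(x,y)=\EE[\widetilde\omega_i(x)\widetilde\omega_i(y)]$. By \eqref{weak} and It\^o's product rule, these satisfy
\[
\big(\partial_t+\bar u_i(x)\cdot\nabla_x+\bar u_i(y)\cdot\nabla_y\big)\Gamma_i=\tfrac12\sum_k\big(\xi_i^k(x)\cdot\nabla_x+\xi_i^k(y)\cdot\nabla_y\big)^2\Gamma_i .
\]
Once $\bar\omega$ is known, the ensemble spread is thus expressed through linear deterministic equations.

\section{Example: from independent layers to continuous stratification}

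\subsection{The best possible deterministic forecast}

Fix smooth divergence free fields $\xi^1,\dots,\xi^L$ which span every tangent plane of a closed surface. On the sphere, for example, one may take $\nabla^\perp$ of a basis of the spherical harmonics of any one positive degree. Let every layer use these fields, with its own $L$ independent Brownian motions. Then (E) holds, $DA=0$ and $\eps=1/N$.

\begin{corollary}\label{cor1}
In this example, assume {\rm(H)} and let every layer start from the same smooth, nonconstant PV $\omega^0$. For each sufficiently small $T>0$ there is $c_T>0$ such that, for all large $N$,
\[
\frac{c_T}N\le\inf_{w\ \mathrm{deterministic}}\EE\|u(T)-w\|^2\le\EE\|u(T)-\bar u(T)\|^2\le\frac CN .
\]
\end{corollary}

\begin{proof}
The upper bound is Theorem \ref{thm2}. For the lower bound, constants may also depend on $\omega^0$. Choose $k$ with $g=\xi^k\cdot\nabla\omega^0\not\equiv0$. Take $\Phi_i=\lambda g$ in every layer, with $\lambda>0$ small enough for \eqref{obs}. Then $(\omega^0,\xi^k\cdot\nabla\Phi_i)=-\lambda\|g\|_{L^2}^2$.

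The maximum principle gives $\|\bar\omega(s)-\omega^0\|_\infty\le Cs$. Equations \eqref{adjoint} and \eqref{phibound} give $\|\varphi(s)-\Phi\|_\infty\le CT$. Hence, uniformly in $i$, $N$ and $s\le T$,
\[
(\bar\omega_i,\xi^k\cdot\nabla\varphi_i)=-\lambda\|g\|_{L^2}^2+O(T).
\]
Jensen's inequality in \eqref{variance} yields $\sigma^2\ge cT$ for small $T$.

Since $\Lambda\Phi=0$, we have $\langle u-w,\nabla^\perp\Phi\rangle=-\langle\theta,\Phi\rangle+b$ for a deterministic number $b$. A centred Gaussian of variance $\sigma^2$ has mean absolute distance at least $\sigma\sqrt{2/\pi}$ from every constant. By \eqref{clt},
\[
\sqrt N\,\|\nabla\Phi\|\,\EE\|u(T)-w\|\ge\sigma\sqrt{2/\pi}-C_TN^{-1/2}.
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{The three-dimensional limit}

Let $a$ be a Lipschitz function of $z\in[0,1]$ with $M^{-1}\le a\le M$ and $|a'|\le M$. On $\cD\times(0,1)$, with $\cD$ closed, consider
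\begin{equation}\label{3d}
\partial_t\omega^\infty+u^\infty\cdot\nabla\omega^\infty=\dv(A^\infty\nabla\omega^\infty),\qquad
\Delta\psi^\infty+\partial_z(a\,\partial_z\psi^\infty)=\omega^\infty-f^\infty,\qquad
\partial_z\psi^\infty|_{z=0,1}=0,
\end{equation}
where $u^\infty=\nabla^\perp\psi^\infty=:\cB^\infty(\omega^\infty-f^\infty)$ and horizontal means are discarded as before. We assume that $\omega^\infty(0)$, $f^\infty$ and $A^\infty$ are bounded by $M$, and that $A^\infty\ge\kappa\,\mathrm{Id}$.

The operator $\cB^\infty$ is bounded on $L^2$. It is also bounded on $L^\infty$, by the proof of Lemma \ref{lem1}, because the vertical Neumann semigroup is Markovian. Freeze the velocity and solve the linear parabolic equation at each depth. The maximum principle bounds the resulting Picard iterates by $M$. The energy inequality gives $\frac d{dt}\|d^{n+1}\|^2\le C\|d^n\|^2$ for their successive differences. Thus \eqref{3d} has a global bounded weak solution, and the same inequality shows that it is unique.

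We identify layered fields with step functions of $z$. The norm $\|\cdot\|$ then becomes that of $L^2(\cD\times(0,1))$.

\begin{corollary}\label{cor2}
Assume {\rm(H)} and {\rm(E)}, with $a_i=a(i/N)$ for $0<i<N$ and
\[
\|\omega^0-\omega^\infty(0)\|+\|f-f^\infty\|+\|A-A^\infty\|_\infty\le M/N .
\]
Then $\sup_{t\ge0}\EE\|u(t)-u^\infty(t)\|^2\le C\eps$.
\end{corollary}

\begin{proof}
We first show that every layered field $g$ satisfies
\begin{equation}\label{consistent}
\|(\cB-\cB^\infty)g\|\le C\|g\|/N .
\end{equation}
It suffices to treat one horizontal eigenfunction, with eigenvalue $\mu$. Let $\mu y-(ay')'=g$ with Neumann conditions. The spectral theorem and the bounds on $a$ give $\sqrt\mu\,\|y'\|+\|y''\|\le C\|g\|$.

Let $\hat y_i$ be the layer averages of $y$. Put $r_i=a_i\big(y'(i/N)-(D\hat y)_i\big)$ for $0<i<N$, and $r_0=r_N=0$. Since $(D\hat y)_i$ is a weighted average of $y'$ over two adjacent layers, $|r|_N\le C\|y''\|/N$. Averaging the equation over layer $i$ gives
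\[
\big((\mu+\Lambda)\hat y\big)_i=g_i+N(r_i-r_{i-1}).
\]
Thus $q=\hat y-(\mu+\Lambda)^{-1}g$ satisfies $\mu|q|_N^2+M^{-1}|Dq|_N^2\le|r|_N|Dq|_N$, so that $\mu|q|_N^2\le C\|g\|^2/N^2$. Poincar\'e's inequality in each layer gives the same bound for $\mu\|y-\hat y\|^2$. Summing over eigenfunctions proves \eqref{consistent}.

Now let $d=\bar\omega-\omega^\infty$. By \eqref{consistent}, $\|\bar u-u^\infty\|\le C(\|d\|+1/N)$. Moreover,
\[
\partial_td+u^\infty\cdot\nabla d-\dv(A^\infty\nabla d)=\dv\big((A-A^\infty)\nabla\bar\omega-(\bar\omega-[\omega^0])(\bar u-u^\infty)\big).
\]
The energy inequality and \eqref{decay} give
\[
\frac d{dt}\|d\|^2\le Ce^{-2\gamma t}\big(\|d\|^2+N^{-2}\big)+CN^{-2}\|\nabla\bar\omega\|^2 .
\]
Since $\int_0^\infty\|\nabla\bar\omega\|^2dt\le M^2/(2\kappa)$, we conclude that $\|\bar u-u^\infty\|\le C/N$ for all time. Theorem \ref{thm2} and $N^{-2}\le\eps$ finish the proof.
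\end{proof}

\section{Outlook}

For the stochastic NLQG fluid, two features of the calibrated noise play different roles. Its one-point covariance $A_i$ fixes the deterministic forecast, and its vertical correlation length $\eps$ bounds the mean square uncertainty of that forecast. In particular, if the layers receive independent noise, refining the vertical grid drives the spread of the velocity to zero while the eddy diffusivity stays fixed.

Several questions remain open. In a basin, tangential noise is degenerate at the wall, and there we have proved only Theorem \ref{thm1}. Our estimates for all time use the decay of the unforced mean flow, so sustained forcing would need a further idea. The Gaussian limit is proved only for independent layers and finite times. Finally, (H) excludes surface buoyancy and topography much taller than one layer, since these would appear as concentrated sheets of PV.

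\end{document}
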